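\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{mdframed}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PPr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\renewcommand{\O}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\tO}[1]{\tilde{\mathcal{O}}\left(#1\right)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Fast Perfect $L_2$ Sampling via Geometric Duplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

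\begin{abstract}
A perfect $L_2$ sampler reads a turnstile stream defining a vector $x$ and returns index $j$ with probability $x_j^2/\|x\|_2^2$, up to an inverse-polynomial additive error. Woodruff and Zhou recently gave such a sampler with $\tO{\log^3 n}$ bits of space and expected $\polylog(n)$ update time. They duplicate each coordinate polynomially many times and simulate the copies by numerical Fourier inversion. We give a short, elementary proof of their theorem. Each coordinate receives a geometrically distributed number of copies, two on average, and memorylessness then makes the noise in the sketch independent of the index being sampled. The proof needs only the inequalities of Markov and Hoeffding and Nisan's generator. It gives $\O{\log^3 n}$ bits of space and $\polylog(n)$ update time in the worst case.
\end{abstract}

\section{Introduction}
Many datasets are too large to store and change too often to reread. The \emph{turnstile streaming model} describes such a dataset by a frequency vector $x$ of dimension $n$. The vector starts at zero and receives updates $(i,\Delta)$, each of which adds a positive or negative amount $\Delta$ to $x_i$. An algorithm sees each update once and should use far fewer than $n$ bits of memory.

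One of the basic tasks in this model is \emph{$L_p$ sampling}, in which index $j$ must be returned with probability $(1\pm\nu)|x_j|^p/\|x\|_p^p\pm 1/\poly(n)$. The sampler may fail with some probability $\delta$, in which case it returns $\bot$. It is \emph{approximate} when $\nu>0$ and \emph{perfect} when $\nu=0$. We study $p=2$, the largest exponent at which polylogarithmic space suffices.

\paragraph{Previous work.}
Without deletions, reservoir sampling~\cite{Vitter85} solves the case $p=1$. Monemizadeh and Woodruff~\cite{MW10} gave approximate turnstile samplers for $p\le 2$. Their space was reduced in~\cite{AKO11,JST11} by scaling each coordinate randomly and searching for a large scaled entry. Jayaram and Woodruff~\cite{JW18} obtained the first perfect samplers in this range, using $\O{\log^3 n\log\frac1\delta}$ bits for $p=2$. A lower bound of $\Omega(\log^3 n)$ bits for this case is reported in~\cite{WZ26}.

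\paragraph{Update time.}
The sampler of~\cite{JW18} makes $\poly(n)$ copies of each coordinate and spends polynomial time on every update. Pettie and Wang~\cite{PW25} gave fast perfect samplers for insertion-only streams and $p\le 1$, assuming a random oracle. For turnstile streams and $p<2$, Swartworth, Woodruff, and Zhou~\cite{SWZ25} reached polylogarithmic update time by simulating the combined effect of the copies. Woodruff and Zhou~\cite{WZ26} extended this to $p=2$, with $\tO{\log^3 n\log\frac1\delta}$ bits and expected $\polylog(n)$ update time. Theirs is the only earlier proof of this result that we know. It computes the characteristic function of a limiting distribution, bounds the rate of convergence to that limit, and inverts the characteristic function by quadrature. It also relies on the statistical test of~\cite{SWZ25} and the pseudorandom generator of~\cite{GKM18}.

\paragraph{Our contributions.}
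We show that two copies per coordinate are enough on average, provided that the number of copies is geometrically distributed. There is then nothing to simulate, and we obtain a short proof of Theorem~1.1 of~\cite{WZ26}.

\begin{theorem}
\label{thm:main}
Fix a constant $c>0$. For every $\delta\in(0,1)$, there is a turnstile streaming algorithm that returns $\bot$ with probability at most $\delta$, and otherwise returns an index $i^*$ such that for all $j\in[n]$,
\[\PPr{i^*=j\mid i^*\neq\bot}=\frac{x_j^2}{\|x\|_2^2}\pm n^{-c}.\]
It uses $\O{\log^3 n\log\frac1\delta}$ bits of space, including its random bits, and $\polylog(n)$ time per update in the worst case.
\end{theorem}

As in~\cite[Section 7.3]{WZ26}, space is measured for integer frequencies bounded by $\poly(n)$. The theorem slightly strengthens theirs: the update time holds in the worst case, and the space loses its $(\log\log n)^2$ factor, matching~\cite{JW18}. The only results we use without proof are the three classical ones stated in Section~\ref{sec:prelims}.

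\section{Motivation and Applications}

\paragraph{Repeated sampling.}
A relative error $\nu$ can become visible after about $\nu^{-2}$ samples. By comparison, $k$ independent samples from Theorem~\ref{thm:main} are within total variation distance $kn^{1-c}$ of exact samples. An application that draws polynomially many samples can therefore be analyzed as though they were exact.

\paragraph{Distributed data.}
Our sketch is linear and uses exact integer arithmetic. Machines that share the random seeds can sketch their own parts of a dataset and add the results. The sum is precisely the sketch of the whole dataset.

\section{Algorithmic and Technical Overview}
\label{sec:overview}
This section describes the sampler, summarized in Figure~\ref{fig:pipeline}, and explains informally why it works. We use a precision of $b=\Theta(\log n)$ bits, and write $\eps=2^{-b}$ and $m=20b$.

\paragraph{Random scaling and its bias.}
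Following~\cite{AKO11,JST11}, multiply $x_i$ by a weight $w=u^{-1/2}$, where $u$ is uniform in $(0,1]$. For any threshold $\theta\ge\|x\|_\infty$,
\begin{equation}
\label{eq:ideal}
\PPr{|x_i|w>\theta}=\frac{x_i^2}{\theta^2}.
\end{equation}
A small sketch detects a scaled coordinate when it stands out from the noise, so in effect the noise sets a random threshold. If that threshold had the same distribution for every $i$, then averaging~\eqref{eq:ideal} would give probabilities proportional to $x_i^2$. The obstacle is that the noise seen by $i$ comes from the coordinates \emph{other than} $i$, and so depends on $i$. The remedy of~\cite{JW18} is to make so many copies of each coordinate that removing one hardly changes the noise.

\begin{figure}[htbp]
\begin{mdframed}
\textbf{Algorithm Pipeline: Sampling by Geometric Duplication}
\begin{enumerate}
\item \textbf{Duplication:} Give each coordinate a geometric number of copies, at least one.
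\item \textbf{Sketching:} Give each copy a random weight and $m$ random signs, and maintain the $m$ signed, weighted sums.
\item \textbf{Recovery:} Accept a coordinate if it has at least two copies and the signs of its first copy, or their negations, agree with $90\%$ of the signs of the sketch.
\item \textbf{Repetition:} Run $\Theta(\log n)$ such trials from one seed of Nisan's generator.
\end{enumerate}
\end{mdframed}
\caption{The sampler for constant failure probability.}
\label{fig:pipeline}
\end{figure}

\paragraph{Geometric duplication.}
We give coordinate $i$ exactly $k$ copies with probability $2^{-k}$, for $k\ge1$. Only the first copy may be reported, and only when a second copy exists. Given that a second copy exists, the number of copies after the first is again geometric. So removing the first copy leaves a sketch distributed like the \emph{entire} original sketch, whichever $i$ we chose. Algorithm~\ref{alg:column} generates the copies, with their number capped at $b$.

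\begin{algorithm}[!htb]
\caption{Generation of the column for coordinate $i$}
\label{alg:column}
\begin{algorithmic}[1]
\Require A block of $b+b(b+m)$ random bits
\State Flip $b$ coins and let $K_i$ be the position of the first head, or $b$ if there is none
\For{each $j\in[b]$}
\State Draw $u_{i,j}$ uniformly from $\{\eps,2\eps,\ldots,1\}$, and $s_{i,j}$ uniformly from $\{-1,1\}^m$
\State Let $w_{i,j}$ be $u_{i,j}^{-1/2}$ rounded up to a multiple of $\eps$
\EndFor
\State \Return $K_i$, $s_{i,1}$, and the column $A_i=\sum_{j=1}^{K_i}w_{i,j}s_{i,j}$
\end{algorithmic}
\end{algorithm}

\paragraph{Recovery from signs.}
We maintain $y=\sum_i x_iA_i\in\mathbb{R}^m$. A copy that dominates all the others determines most of the signs of $y$, which suggests the following test.

\begin{definition}[Matching]
A vector $s\in\{-1,1\}^m$ \emph{matches} $y\in\mathbb{R}^m$ if $s_ry_r>0$ for at least $0.9m$ rows $r$.
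\end{definition}

Once the signs and the noise are fixed, a copy passes the test exactly when its scaled value exceeds a certain threshold. The algorithm never computes this threshold, nor any estimate of a norm or a frequency. We call Algorithm~\ref{alg:trial} a \emph{trial}.

\begin{algorithm}[!htb]
\caption{One trial}
\label{alg:trial}
\begin{algorithmic}[1]
\State $y\gets 0\in\mathbb{R}^m$
\For{each stream update $(i,\Delta)$}
\State $y\gets y+\Delta A_i$ \Comment{Algorithm~\ref{alg:column}, always run on the same block for $i$}
\EndFor
\State Call $i\in[n]$ \emph{accepted} if $K_i\ge2$ and one of $s_{i,1},-s_{i,1}$ matches $y$
\State \Return the smallest accepted index, or $\bot$ if there is none
\end{algorithmic}
\end{algorithm}

\paragraph{Relation to earlier techniques.}
Apart from the duplication rule, the design follows earlier work. The sketch is the random sign sketch of~\cite{AMS99}, and the test is a variant of the count-max vote of~\cite{JW18}. The plan of running $\Theta(\log n)$ trials that each succeed with probability $\Omega(1/\log n)$, all from one seed of Nisan's generator, is also from~\cite{JW18}. Applying that generator to the columns of a sketch in sorted order is due to Indyk~\cite{Indyk06}; see~\cite{DPS11,KPTW23} for its use when the random bits are read twice. Our duplication rule is modeled on the Slivnyak--Mecke theorem, by which a Poisson process conditioned to contain a point is the original process plus that point~\cite{LP17}. What is new, to our knowledge, is this rule and the resulting direct calculation of the sampling probabilities. Table~\ref{tab:comparison} compares our proof with that of~\cite{WZ26}.

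\begin{table}[htbp]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Ingredient} & \textbf{Prior work~\cite{WZ26}} & \textbf{This paper}\\
\midrule
Copies per coordinate & $\poly(n)$, mostly simulated & Two on average\\
Generating them & Fourier inversion and quadrature & Coin flips and square roots\\
Recovery & Gap test from~\cite{SWZ25} & Sign agreement\\
Absence of bias & Lemma imported from~\cite{SWZ25} & Memorylessness\\
Derandomization & Two uses of~\cite{GKM18} & One use of~\cite{Nisan92}\\
\bottomrule
\end{tabular}
\caption{The two proofs compared.}
\label{tab:comparison}
\end{table}

\section{Preliminaries}
\label{sec:prelims}
We write $[n]=\{1,\ldots,n\}$, and $a=a'\pm\eta$ for $|a-a'|\le\eta$. We read $\log\frac1\delta$ as $\max(1,\log_2\frac1\delta)$. The stream is fixed in advance, $n\ge2$, and the frequencies are integers bounded throughout by a fixed polynomial in $n$. The final vector $x$ is nonzero, and we put
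\[p_i=\frac{x_i^2}{\|x\|_2^2},\qquad M=\|x\|_\infty.\]
The parameters are $b=\lceil C\log_2 n\rceil$, $\eps=2^{-b}$, $m=20b$, and $T=2000b$. We choose the constant $C\ge4$ large enough, depending only on $c$, that
\begin{equation}
\label{eq:params}
nT\eps\le n^{-c}/40.
\end{equation}

\subsection{Probability Inequalities}

\begin{theorem}[Markov's inequality]
If $X\ge0$ and $z>0$, then $\PPr{X\ge z}\le\Ex{X}/z$.
\end{theorem}

\begin{theorem}[Hoeffding's inequality~\cite{Hoeffding63}]
Let $X$ be a sum of $m$ independent indicator variables, and let $\gamma>0$. Each of the events $X\ge\Ex{X}+\gamma m$ and $X\le\Ex{X}-\gamma m$ has probability at most $e^{-2\gamma^2m}$.
\end{theorem}

\subsection{Pseudorandom Generators}

\begin{theorem}[Nisan's generator~\cite{Nisan92}]
\label{thm:nisan}
Let $N\ge2$ and $S\ge\log_2N$ be integers. There is a map from seeds of $\O{S\log N}$ bits to sequences of $N$ blocks of $S$ bits with the following property. Take any deterministic automaton with at most $2^S$ states that reads the blocks once and in order, one block per transition. Its acceptance probabilities on uniform blocks and on the image of a uniform seed differ by at most $2^{-S}$. Any one block can be computed from the seed in $\poly(S)$ time and $\O{S}$ additional space.
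\end{theorem}

\section{Analysis of a Single Trial}
\label{sec:trial}
In this section the $n$ blocks of a trial are independent and uniform, and $y=\sum_ix_iA_i$ is its final sketch. We let $(w,s)$ be a further weight and sign vector, drawn as in Algorithm~\ref{alg:column} and independent of the trial. We first record the properties of the weights and copies, then bound the threshold, and finally compute the output probabilities.

\subsection{Weights and Copies}

\begin{lemma}[Weights]
\label{lem:weights}
We have $w\ge1$ and $\Ex{w^2}\le2b$. For every $z\ge1$, $\PPr{w>z}=z^{-2}\pm2\eps$.
\end{lemma}
\begin{proof}
By construction, $1\le u^{-1/2}\le w\le u^{-1/2}+\eps$ with $u$ uniform in $\{\eps,2\eps,\ldots,1\}$. Since $b\ge4$,
\[\Ex{w^2}\le(1+\eps)^2\,\Ex{1/u}\le2\sum_{k=1}^{2^b}\frac1k\le2b.\]
For the tail, $\PPr{w>z}\ge\PPr{u<z^{-2}}\ge z^{-2}-\eps$. In the other direction,
\[\PPr{w>z}\le\PPr{u<(z-\eps)^{-2}}\le\min\left(1,(z-\eps)^{-2}\right)\le z^{-2}+2\eps,\]
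because $z\mapsto\min(1,z^{-2})$ is $2$-Lipschitz on $(0,\infty)$.
\end{proof}

Write $K_i=\min(G_i,b)$, where $\PPr{G_i=k}=2^{-k}$ for $k\ge1$. In particular, $\Ex{K_i}\le2$ and $\PPr{K_i\ge2}=\frac12$. The next lemma is the reason that the sampler is perfect.

\begin{lemma}[Removing the first copy]
\label{lem:memoryless}
For each $i\in[n]$, the distribution of $(y,s_{i,1})$ conditioned on $K_i\ge2$ is within total variation distance $2\eps$ of the unconditioned distribution of $(y+x_iws,\,s)$.
\end{lemma}
\begin{proof}
Condition on $K_i\ge2$, that is, on $G_i\ge2$. Then $G'=G_i-1$ has the original geometric distribution. Draw one extra pair $(w_{i,b+1},s_{i,b+1})$, and set
\[y'=\sum_{k\neq i}x_kA_k+x_i\sum_{j=2}^{\min(G',b)+1}w_{i,j}s_{i,j}.\]
The vector $y'$ has exactly the unconditioned distribution of $y$, and is independent of $(w_{i,1},s_{i,1})$. Moreover, $y=y'+x_iw_{i,1}s_{i,1}$ unless $G'\ge b$, which has probability $2\eps$.
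\end{proof}

\subsection{The Noise Threshold}
Let $\theta=\theta(y,s)$ be the $(0.9m)$-th smallest of the numbers $-s_1y_1,\ldots,-s_my_m$. For a real number $a$, the inequality $s_r(y_r+as_r)>0$ says that $a>-s_ry_r$. Hence
\begin{equation}
\label{eq:threshold}
s\text{ matches }y+as\quad\Longleftrightarrow\quad a>\theta(y,s).
\end{equation}
The definition of $\theta$ involves neither an index $i$ nor the weight $w$.

\begin{lemma}[Bounds on the threshold]
\label{lem:threshold}
We have $\PPr{\theta<M}\le\eps$ and $\PPr{\theta>\sqrt{160b}\,\|x\|_2}\le\frac14$.
\end{lemma}
\begin{proof}
For the first bound, condition on $s$ and on all copy counts and weights. The numbers $-s_ry_r$ are now independent, and each is a sum of independent symmetric terms. A coordinate of magnitude $M$ has at least one copy, of weight at least $1$, so one of these terms has magnitude at least $M$. That term is positive with probability $\frac12$. Independently, the sum of the others is nonnegative with probability at least $\frac12$. Thus $\PPr{-s_ry_r\ge M}\ge\frac14$. If $\theta<M$, then at most $0.1m$ rows have $-s_ry_r\ge M$. By Hoeffding's inequality, this has probability at most $e^{-2(0.15)^2m}=e^{-0.9b}\le\eps$.

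For the second bound, let $z=\sqrt{160b}\,\|x\|_2$. The random signs cancel all cross terms in $\Ex{y_r^2}$, so Lemma~\ref{lem:weights} gives
\[\Ex{y_r^2}=\sum_ix_i^2\,\Ex{K_i}\Ex{w^2}\le4b\|x\|_2^2.\]
By Markov's inequality, the expected number of rows with $|y_r|>z$ is at most $m/40$. If $\theta>z$, there are more than $m/10$ such rows. By Markov's inequality again, this has probability at most $\frac14$.
\end{proof}

\subsection{The Output Distribution}

\begin{lemma}[Uniqueness]
\label{lem:unique}
With probability at least $1-\eps$, at most one index is accepted.
\end{lemma}
\begin{proof}
Two sign vectors that match $y$ agree with each other in at least $0.8m$ rows. So if distinct indices $i$ and $k$ are accepted, then $s_{i,1}$ and $s_{k,1}$ agree in at least $0.8m$ rows or in at most $0.2m$ rows. These vectors are independent and uniform. By Hoeffding's inequality and a union bound, such a pair exists with probability at most $\binom n2\cdot2e^{-2(0.3)^2m}\le n^2\eps^5\le\eps$.
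\end{proof}

\begin{theorem}[One trial]
\label{thm:trial}
There is a number $q\ge\frac1{640b}$ such that, for every $i\in[n]$, a trial returns $i$ with probability $qp_i\pm4\eps$.
\end{theorem}
\begin{proof}
Define
\[q=\frac{\|x\|_2^2}{2}\,\Ex{\theta^{-2}\,\mathbf{1}\{\theta\ge M\}}.\]
By Lemma~\ref{lem:threshold}, $M\le\theta\le\sqrt{160b}\,\|x\|_2$ with probability at least $\frac12$, so $q\ge\frac1{640b}$.

Fix $i$. Since $\PPr{K_i\ge2}=\frac12$, Lemma~\ref{lem:memoryless} gives
\[\PPr{i\text{ is accepted}}=\tfrac12\,\PPr{s\text{ or }-s\text{ matches }y+x_iws}\pm\eps.\]
As $s$ and $-s$ have the same distribution, we may replace $x_i$ by $|x_i|$ on the right. Put $a=|x_i|w$. By~\eqref{eq:threshold}, $s$ matches $y+as$ exactly when $a>\theta(y,s)$, and $-s$ matches $y+as$ exactly when $-a>\theta(y,-s)$. The second event forces $\theta(y,-s)<0$, so it has probability at most $\eps$ by Lemma~\ref{lem:threshold}. Therefore
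\[\PPr{i\text{ is accepted}}=\tfrac12\,\PPr{|x_i|w>\theta}\pm\tfrac32\eps.\]
Now condition on $\theta$, which is independent of $w$. If $\theta\ge M$, then $|x_i|w>\theta$ with probability $x_i^2/\theta^2\pm2\eps$. This is trivial for $x_i=0$, and otherwise is Lemma~\ref{lem:weights} with $z=\theta/|x_i|\ge1$. The case $\theta<M$ has probability at most $\eps$. Averaging over $\theta$,
\[\PPr{i\text{ is accepted}}=\frac{x_i^2}{2}\,\Ex{\theta^{-2}\,\mathbf{1}\{\theta\ge M\}}\pm3\eps=qp_i\pm3\eps.\]
By Lemma~\ref{lem:unique}, the probability that $i$ is accepted but not returned is at most $\eps$.
\end{proof}

\section{Derandomization and End-to-End Correctness}
A \emph{round} runs $T$ trials in parallel. It returns the output of the first trial that does not fail, or $\bot$ if they all fail. It uses $N=nT$ blocks of random bits, one for each trial $t\in[T]$ and coordinate $i\in[n]$, which we order first by $t$ and then by $i$.

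\subsection{Derandomization}
Whatever the blocks contain, the entries of each column $A_i$ are multiples of $\eps$ of magnitude at most $b(2^{b/2}+1)$. Thus a coordinate of $y$, or of any partial sum of the vectors $x_iA_i$, can be stored exactly in $\O{b}$ bits.

Recovery reads the blocks a second time, so Theorem~\ref{thm:nisan} does not apply to it directly. However, recovery depends on the sketches only through their signs, and we can afford to sum over all sign patterns.

\begin{lemma}[Derandomizing a round]
\label{lem:prg}
The blocks of a round can be generated from a seed of $\O{b^3}$ bits so that the probability of each output $j\in[n]\cup\{\bot\}$ changes by at most $\eps$. Each block can be computed from the seed in $\poly(b)$ time and $\O{b^2}$ additional space.
\end{lemma}
\begin{proof}
Fix $x$ and $j$. For each pattern $\sigma=(\sigma_1,\ldots,\sigma_T)\in(\{-1,0,1\}^m)^T$, define an automaton $P_\sigma$ with $x$, $j$, and $\sigma$ built in. It stores its position, a running sum in $\mathbb{R}^m$ that starts at zero, and a register that starts at $\bot$. On reading block $(t,i)$, it runs Algorithm~\ref{alg:column} and does the following.
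\begin{enumerate}
\item It adds $x_iA_i$ to the running sum.
\item If the register holds $\bot$, $K_i\ge2$, and one of $s_{i,1},-s_{i,1}$ matches $\sigma_t$, it writes $i$ in the register.
\item If $i=n$, it rejects unless the sign vector of the running sum is $\sigma_t$, and then resets the sum.
\end{enumerate}
At the end, it accepts if it has not rejected and the register holds $j$.

For any sequence of blocks, exactly one pattern $\sigma$ passes all the checks in step 3, namely the true signs of the $T$ sketches. A vector matches $y$ exactly when it matches $\sign(y)$, so for this pattern the register ends with the output of the round. Hence, under any distribution on the blocks,
\[\PPr{\text{the round returns }j}=\sum_\sigma\PPr{P_\sigma\text{ accepts}}.\]
The state of $P_\sigma$ takes $\O{mb}=\O{b^2}$ bits, since it holds only one sketch at a time. Choose $S=\O{b^2}$ to be at least this state size, the block length $b+b(b+m)$, and $2Tm+b$. Generate the blocks by Theorem~\ref{thm:nisan}, ignoring surplus bits. The seed has $\O{S\log N}=\O{b^3}$ bits, and the sum above changes by at most $3^{Tm}2^{-S}\le\eps$.
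\end{proof}

\subsection{End-to-End Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first analyze one round with uniform blocks. Let $\alpha_i$ be the probability that a trial returns $i$, and let $\alpha=\sum_i\alpha_i$. By Theorem~\ref{thm:trial} and~\eqref{eq:params}, $\alpha\ge q-4n\eps\ge\frac1{1000b}$. The round therefore fails with probability $(1-\alpha)^T\le e^{-2}$. It returns $i$ with probability $\beta\alpha_i$, where $\beta=\sum_{t=0}^{T-1}(1-\alpha)^t\le T$.

Now generate the blocks by Lemma~\ref{lem:prg}. The round returns $i$ with probability $\pi_i=\beta qp_i\pm5T\eps$. Its success probability $\pi=\sum_i\pi_i$ satisfies $\pi=\beta q\pm5nT\eps$ and $\pi\ge1-e^{-2}-\eps\ge\frac12$. By~\eqref{eq:params},
\[\left|\frac{\pi_i}{\pi}-p_i\right|=\frac{|\pi_i-p_i\pi|}{\pi}\le2(5T\eps+5nT\eps)\le\frac{n^{-c}}{2}.\]

The algorithm runs
\[R=\min\left(\left\lceil\log_2\tfrac1\delta\right\rceil,\ \left\lceil\log_2(2n^c)\right\rceil\right)\]
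rounds with independent seeds, and returns the output of the first successful round. All rounds fail with probability at most $2^{-R}$. Given that one succeeds, the output is $i$ with probability $\pi_i/\pi$. If $2^{-R}\le\delta$, this is the required guarantee. Otherwise $2^{-R}\le n^{-c}/2$, and we return the index $1$ whenever all rounds fail. The algorithm then never returns $\bot$, and its additive error is at most $n^{-c}$.

Each round stores $Tm=\O{b^2}$ counters of $\O{b}$ bits and a seed of $\O{b^3}$ bits. The total space is $\O{Rb^3}=\O{\log^3n\log\frac1\delta}$. An update regenerates one block and runs Algorithm~\ref{alg:column} for each of the $RT=\O{\log^2n}$ trials. A weight is computed exactly by binary search, since $w/\eps$ is the least positive integer $k$ with $k^2(u/\eps)\ge2^{3b}$. So every update takes $\polylog(n)$ time. At the end of the stream, recovery regenerates the blocks one at a time, in $n\polylog(n)$ time and within the same space.
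\end{proof}

\begin{thebibliography}{KPTW23}

\bibitem[AKO11]{AKO11}
Alexandr Andoni, Robert Krauthgamer, and Krzysztof Onak.
Streaming algorithms via precision sampling. In \emph{FOCS}, 2011.

\bibitem[AMS99]{AMS99}
Noga Alon, Yossi Matias, and Mario Szegedy.
The space complexity of approximating the frequency moments. \emph{J. Comput. Syst. Sci.}, 58(1), 1999.

\bibitem[DPS11]{DPS11}
Matei David, Periklis A. Papakonstantinou, and Anastasios Sidiropoulos.
How strong is Nisan's pseudo-random generator? \emph{Inf. Process. Lett.}, 111(16), 2011.

\bibitem[GKM18]{GKM18}
Parikshit Gopalan, Daniel M. Kane, and Raghu Meka.
Pseudorandomness via the discrete Fourier transform. \emph{SIAM J. Comput.}, 47(6), 2018.

\bibitem[Hoe63]{Hoeffding63}
Wassily Hoeffding.
Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58(301), 1963.

\bibitem[Ind06]{Indyk06}
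Piotr Indyk.
Stable distributions, pseudorandom generators, embeddings, and data stream computation. \emph{J. ACM}, 53(3), 2006.

\bibitem[JST11]{JST11}
Hossein Jowhari, Mert Sa\u{g}lam, and G\'abor Tardos.
Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. In \emph{PODS}, 2011.

\bibitem[JW18]{JW18}
Rajesh Jayaram and David P. Woodruff.
Perfect $L_p$ sampling in a data stream. In \emph{FOCS}, 2018. Full version: arXiv:1808.05497.

\bibitem[KPTW23]{KPTW23}
Praneeth Kacham, Rasmus Pagh, Mikkel Thorup, and David P. Woodruff.
Pseudorandom hashing for space-bounded computation with applications in streaming. In \emph{FOCS}, 2023. arXiv:2304.06853.

\bibitem[LP17]{LP17}
G\"unter Last and Mathew Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[MW10]{MW10}
Morteza Monemizadeh and David P. Woodruff.
1-pass relative-error $L_p$-sampling with applications. In \emph{SODA}, 2010.

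\bibitem[Nis92]{Nisan92}
Noam Nisan.
Pseudorandom generators for space-bounded computation. \emph{Combinatorica}, 12(4), 1992.

\bibitem[PW25]{PW25}
Seth Pettie and Dingyu Wang.
Universal perfect samplers for incremental streams. In \emph{SODA}, 2025. arXiv:2407.04931.

\bibitem[SWZ25]{SWZ25}
William Swartworth, David P. Woodruff, and Samson Zhou.
Perfect $L_p$ sampling with polylogarithmic update time. In \emph{FOCS}, 2025. arXiv:2512.00632.

\bibitem[Vit85]{Vitter85}
Jeffrey S. Vitter.
Random sampling with a reservoir. \emph{ACM Trans. Math. Softw.}, 11(1), 1985.

\bibitem[WZ26]{WZ26}
David P. Woodruff and Samson Zhou.
Fast perfect $L_2$ sampling. arXiv:2610.38860, 2026.

\end{thebibliography}
\end{document}
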